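# Minimal Closed Sets and Noetherian Topologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopez proved that the least fixed point of a topology expander is Noetherian, a theorem that covers the topological versions of Higman's lemma and Kruskal's theorem. His proof uses a topological minimal bad sequence argument. We give a short proof that minimises closed sets for inclusion instead. It involves no lexicographic order, no extraction of subsequences and no splicing of sequences. Its only external ingredient is Alexander's subbase lemma.

## 1 Introduction

This paper gives a short proof of the fixed point theorem for Noetherian topologies. We first recall what the theorem is for and how it has been proved so far.

**Noetherian spaces.** A topological space is *Noetherian* when it has no infinite strictly increasing sequence of open sets. The upwards-closed subsets of a quasi-order form a Noetherian topology exactly when it is a well-quasi-order. Several classical results on well-quasi-orders extend to this setting. In particular, Goubault-Larrecq showed that finite words and finite trees over a Noetherian space are Noetherian [2, Section 9.7], by adapting the minimal bad sequence argument of Nash-Williams [7].

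**Topology expanders.** Lopez [6] found a single theorem behind these constructions. Consider a monotone map on the topologies of a fixed set, and assume that it preserves Noetherianity. Its least fixed point may fail to be Noetherian. The map is called a *topology expander* when it is also compatible with restriction to closed subsets, and in that case the least fixed point is Noetherian. Lopez applies this to finite and transfinite words, to trees, and to inductively defined datatypes.

**The existing proof.** The proof in [6, Section 3.3] ranks each open set by the stage of the iteration at which it appears. It takes a bad sequence of open sets that is lexicographically minimal for this rank, and derives an auxiliary topology from it. The main difficulty is to show that this auxiliary topology is Noetherian. To do so, one takes a second bad sequence, extracts a subsequence, and splices it into the first. A further extraction prepares the final contradiction.

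The theorem is also the subject of an expository post by Goubault-Larrecq [3]. We know of no proof along other lines. Our comparison is with the arXiv text of [6], as we have seen only the opening of [3].

### 1.1 Contributions of this paper

We prove the theorem of Lopez in full (Theorem 3.4), together with its version for transfinite iterations from an arbitrary starting topology (Proposition 3.3).

Call a closed set *small* if it is a Noetherian subspace at the first non-Noetherian stage of the iteration, and *large* otherwise. We build a decreasing sequence of large sets $H_n$, each minimal for inclusion among the large sets that are closed at some earlier stage. At that stage, all proper closed subsets of $H_n$ are small. We can therefore use as auxiliary topology the one generated by the sets $H_n$ and the complements of *all* small sets. This topology is Noetherian for any decreasing sequence of sets, minimal or not. The hardest step of the original proof thus becomes a direct check on generators.

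We keep the overall plan of [6]: restrict the stages to a decreasing sequence of closed sets, place these restrictions in one Noetherian topology, and apply the expander to it. Choosing a minimal closed counterexample is the classical method of Noetherian induction [4, Exercise II.3.16]. What we add is the choice of the closed sets and of the auxiliary topology.

**Outline.** Section 2 collects the facts we need on Noetherian spaces. Section 3 states and proves the theorem. Section 4 illustrates the proof on a map that is not an expander.

## 2 Background on Noetherian Topologies

We fix a set $X$, and identify a topology over $X$ with its family of open sets. We use the axiom of choice freely. The following standard conditions on a topology are equivalent, and each defines Noetherianity:

- there is no infinite strictly increasing sequence of open sets;
- there is no infinite strictly decreasing sequence of closed sets;
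- every non-empty family of closed sets has a minimal member for inclusion;
- every subset of $X$ is compact.

*Alexander's subbase lemma* [5, Chapter 5, Theorem 6] states that a space is compact whenever every cover by members of a given subbase has a finite subcover. Applying it to each subspace gives the following criterion.

**Lemma 2.1.** *Let $\mathcal S$ be a family of subsets of $X$. If every subfamily of $\mathcal S$ has a finite subfamily with the same union, then the topology generated by $\mathcal S$ is Noetherian.*

## 3 Fixed Points of Topology Expanders

### 3.1 Expanders and their iterates

We recall the definitions of [6].

**Definition 3.1.** The *restriction* of a topology $\tau$ to a set $H\subseteq X$ is the topology
$$\tau|H := \{U\cap H : U\in\tau\}\cup\{X\}$$
over $X$.

Restriction is monotone in $\tau$. Every member of $\tau|H$ that is contained in $H$ has the form $U\cap H$ with $U\in\tau$.

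**Definition 3.2.** A *refinement function* is a map $\mathsf E$ from topologies over $X$ to topologies over $X$ that is monotone for inclusion and sends Noetherian topologies to Noetherian topologies. It is a *topology expander* if
$$\mathsf E(\tau)|H\ \subseteq\ \mathsf E(\tau|H)|H \tag{1}$$
for every Noetherian topology $\tau$ with $\tau\subseteq\mathsf E(\tau)$ and every $\tau$-closed set $H$.

The definition in [6] asks for equality in (1), so every expander in that sense is one in ours.

Given a topology $\tau$ with $\tau\subseteq\mathsf E(\tau)$, we define its *iterates* by $\tau_0:=\tau$ and $\tau_{\beta+1}:=\mathsf E(\tau_\beta)$. For a limit ordinal $\lambda$, we let $\tau_\lambda$ be the topology generated by $\bigcup_{\beta<\lambda}\tau_\beta$.

By transfinite induction, $\tau_\beta\subseteq\mathsf E(\tau_\beta)$ for all $\beta$. The successor case is monotonicity. In the limit case, $\tau_\beta\subseteq\mathsf E(\tau_\beta)\subseteq\mathsf E(\tau_\lambda)$ for all $\beta<\lambda$. Hence the iterates form an increasing chain. In particular, for a limit ordinal $\lambda$, the family $\bigcup_{\beta<\lambda}\tau_\beta$ is stable under finite intersections, and so is a base of $\tau_\lambda$.

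**Proposition 3.3.** *Let $\mathsf E$ be a topology expander, and let $\tau$ be a Noetherian topology with $\tau\subseteq\mathsf E(\tau)$. Then every iterate $\tau_\alpha$ is Noetherian.*

Start from the trivial topology $\{\emptyset,X\}$, which is Noetherian and contained in every topology. Its iterates increase, so they eventually reach a fixed point of $\mathsf E$. By induction, they are contained in every fixed point. The least fixed point is therefore an iterate, and Proposition 3.3 yields the theorem of Lopez.

**Theorem 3.4 (Main Result).** *For every set $X$ and every topology expander $\mathsf E$ over $X$, the least fixed point of $\mathsf E$ is Noetherian.*

### 3.2 The minimal closed set argument

Assume that Proposition 3.3 fails. Throughout this subsection, $\alpha$ is the least ordinal such that $\tau_\alpha$ is not Noetherian.

**Definition 3.5.** A $\tau_\alpha$-closed set is *large* if it contains an infinite strictly decreasing sequence of $\tau_\alpha$-closed sets, and *small* otherwise. For $\beta\le\alpha$, a set is *$\beta$-minimal* if it is minimal for inclusion among the large $\tau_\beta$-closed sets.

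The set $X$ is large, and so is any $\tau_\alpha$-closed superset of a large set. Every large set has a large proper subset, namely the second term of a sequence witnessing that it is large. Finally, when $\tau_\beta$ is Noetherian, every large $\tau_\beta$-closed set contains a $\beta$-minimal set.

We first show that a minimal set stops being minimal at some successor stage.

**Lemma 3.6.** *Let $H$ be $\beta$-minimal for some $\beta\le\alpha$. Then there is $\gamma<\alpha$ such that $H$ is $\gamma$-minimal and strictly contains a $(\gamma+1)$-minimal set.*

*Proof.* Since $H$ has a large proper subset, there is a least $\delta\le\alpha$ such that some large $\tau_\delta$-closed set $K$ satisfies $K\subsetneq H$. As $H$ is $\beta$-minimal, $\delta>\beta$.

Suppose that $\delta$ is a limit ordinal. A point of $H\setminus K$ then has a neighbourhood $U\in\tau_\xi$ disjoint from $K$, for some $\xi$ with $\beta\le\xi<\delta$. The set $H\setminus U$ is a proper $\tau_\xi$-closed subset of $H$, and it is large because it contains $K$. This contradicts the choice of $\delta$.

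Hence $\delta=\gamma+1$ with $\beta\le\gamma<\alpha$. The set $H$ is $\tau_\gamma$-closed, and is $\gamma$-minimal by the choice of $\delta$. Since $\tau_\delta=\mathsf E(\tau_\gamma)$ is Noetherian, $K$ contains a $\delta$-minimal set. ∎

Next comes the auxiliary topology. The following lemma is an instance of the known fact that the join of two Noetherian topologies is Noetherian; see [1, Example 8.10], where a chain is joined with the cofinite topology.

**Lemma 3.7.** *Let $H_0\supseteq H_1\supseteq\cdots$ be subsets of $X$. The topology $\rho$ whose generating open sets are the sets $H_n$ and the complements of the small sets is Noetherian.*

*Proof.* We apply Lemma 2.1, treating the two kinds of generators separately. The union of a non-empty family of sets $H_n$ is its member of least index. Now let $(F_i)_{i\in I}$ be a non-empty family of small sets, and fix $i_0\in I$. Since $F_{i_0}$ is small, there is a minimal set among the intersections $\bigcap_{i\in J}F_i$ with $J$ finite and $i_0\in J\subseteq I$. By minimality, this intersection is contained in every $F_i$. Thus $\bigcup_{i\in I}(X\setminus F_i)=\bigcup_{i\in J}(X\setminus F_i)$. ∎

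It remains to apply the expander to $\rho$.

*Proof of Proposition 3.3.* Since $\tau_0$ is Noetherian and $X$ is large, there is a $0$-minimal set $H_0$. Repeated use of Lemma 3.6 gives sets $H_0\supsetneq H_1\supsetneq\cdots$ and ordinals $\gamma_n<\alpha$ such that $H_n$ is $\gamma_n$-minimal and $H_{n+1}$ is $\tau_{\gamma_n+1}$-closed. Let $\rho$ be the Noetherian topology that Lemma 3.7 associates with this sequence.

We claim that $\tau_{\gamma_n}|H_n\subseteq\rho$. Let $U\in\tau_{\gamma_n}$ be such that $U\cap H_n\ne\emptyset$. Then $F:=H_n\setminus U$ is a proper $\tau_{\gamma_n}$-closed subset of $H_n$, and is small because $H_n$ is $\gamma_n$-minimal. Hence $U\cap H_n=H_n\cap(X\setminus F)\in\rho$, which proves the claim.

The topology $\tau_{\gamma_n}$ is Noetherian, is contained in $\mathsf E(\tau_{\gamma_n})$, and has $H_n$ as a closed set, so (1) applies. Together with the claim and monotonicity, it gives
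$$H_n\setminus H_{n+1}\ \in\ \mathsf E(\tau_{\gamma_n})|H_n\ \subseteq\ \mathsf E(\tau_{\gamma_n}|H_n)|H_n\ \subseteq\ \mathsf E(\rho)|H_n. \tag{2}$$

Choose $W_n\in\mathsf E(\rho)$ with $W_n\cap H_n=H_n\setminus H_{n+1}$. Then $W_n$ meets $H_n$. For $m<n$, on the other hand, $W_m$ is disjoint from $H_{m+1}$, and hence from $H_n$. The open sets $W_0\cup\dots\cup W_n$ therefore increase strictly with $n$. This is impossible, because $\mathsf E(\rho)$ is Noetherian. ∎

## 4 The Argument on an Ill-Behaved Example

To see the role of (1), consider the following refinement function from [6, Section 3.1]. Let $\Sigma:=\{a,b\}$ and $X:=\Sigma^*$, and let $\mathsf R(\tau)$ be generated by the concatenations $UV$ with $U\subseteq\Sigma$ and $V\in\tau$. Starting from the trivial topology, the iterate $\tau_n$ is generated by the sets $w\Sigma^*$ with $|w|\le n$. The sets
$$H_n:=\{a^i : i<n\}\cup a^n\Sigma^*$$
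are $\tau_n$-closed and decrease strictly. Hence $\alpha=\omega$, and every $H_n$ is large. A proper $\tau_n$-closed subset of $H_n$ avoids $a^i\Sigma^*$ for some $i\le n$, so it is finite and therefore small. Thus $H_n$ is $n$-minimal, and these sets form a sequence as in our proof, with $\gamma_n=n$.

The only step that fails is the first inclusion in (2). For $n\ge1$, the word $a^{n-1}b$ lies outside $H_n$, so its only neighbourhood in $\tau_n|H_n$ is $X$. Every open set of $\mathsf R(\tau_n|H_n)$ that contains $a^nb$ must then contain $a\Sigma^*$, and in particular $a^{n+1}$. Consequently $H_n\setminus H_{n+1}=a^nb\Sigma^*$ does not belong to $\mathsf R(\tau_n|H_n)|H_n$.

## 5 Concluding Remarks

The fixed point theorem follows from two elementary lemmas and one application of the expander to an auxiliary topology. The applications in [6] use the theorem only through its statement, so the present proof can be substituted without further changes.

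**Relation to minimal bad sequences.** The sets $H_n$ are still chosen greedily, in the spirit of Nash-Williams [7]. The difference is that their minimality is local. It says that the proper closed subsets of one set, at one stage, are small, and it makes no reference to competing sequences. This is why no sequence has to be rearranged or spliced.

**Ordinal invariants.** Like the original proof, ours proceeds by contradiction. It gives no bound on the ordinal rank of the lattice of closed sets of the least fixed point, so this limitation, noted in [6], remains.
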